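\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[A short proof of the flag upper bound theorem]{A short proof of the upper bound theorem for large odd-dimensional flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamaszek and Hladk\'y showed that, for large $n$, the balanced join of $r$ cycles is the only $n$-vertex flag homology $(2r-1)$-manifold on which a given face function is maximal. We derive their theorem from the Dehn--Sommerville equations by elementary averaging. The same argument shows that every near-maximizer is a join of cycles.
\end{abstract}

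\maketitle

\section{Introduction}

An upper bound theorem determines how many faces a triangulation of given dimension can have on $n$ vertices. For spheres~\cite{Stanley} and for odd-dimensional homology manifolds~\cite{Novik} the answer is given by the cyclic polytope. The answer changes if the triangulation is required to be \emph{flag}, meaning that its faces are exactly the cliques of its $1$-skeleton.

For $n\geq4r$, write $\mathbf{J}_r(n)$ for the join of $r$ cycles whose lengths add up to $n$ and differ by at most one. It is a flag sphere of dimension $2r-1$. Let $f_i$ count the $i$-dimensional faces of a complex. Following~\cite{AH}, a \emph{face function in dimension $\ell$} is a real linear combination of $f_{-1}=1,f_0,\ldots,f_\ell$ in which $f_\ell$ has a positive coefficient. The subject of this paper is the following result.

\begin{thm}[Main theorem; Adamaszek and Hladk\'y~\cite{AH}]\label{thm:main}
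Let $r\geq2$ and $1\leq\ell\leq r-1$, and let $F$ be a face function in dimension $\ell$. There is an $n_0$ such that all flag homology $(2r-1)$-manifolds $M$ on $n\geq n_0$ vertices satisfy
\[
F(M)\leq F(\mathbf{J}_r(n)),
\]
with equality exactly when $M\cong\mathbf{J}_r(n)$.
\end{thm}

On these manifolds each entry of the $f$-, $h$-, $g$- and $\gamma$-vector is either determined by $n$ or equal to such a face function~\cite[Section~2]{AH}. The theorem therefore bounds all of them.

The proof in~\cite{AH} combines the removal lemma, a strengthening of Zykov's theorem and the Erd\H{o}s--Simonovits stability theorem with the van Kampen--Flores theorem and a double suspension theorem of Galewski and Stern. It then sorts the exceptional vertices into two types and improves the graph by five kinds of local modification. Other proofs are known in special cases. Adamaszek~\cite{Ada} obtained $f_1\leq\frac{r-1}{2r}n^2+n$ for large $n$. The face numbers in dimensions $3$ and $5$ were treated for all $n$ by Gal~\cite{Gal} and Zheng~\cite{Zheng3,Zheng5}.

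Our proof covers the whole of Theorem~\ref{thm:main}, and the only result it quotes is the Dehn--Sommerville equations. Several of its ingredients come from earlier work. The plan of first finding an approximate $r$-partition is the stability method of Simonovits~\cite{Sim}. It was brought to this subject in~\cite{AH3,Ada,AH}, together with the use of the Dehn--Sommerville equations to bound the number of $(r+1)$-cliques. We obtain the partition from the Moon--Moser inequalities, which are a known substitute for the removal lemma in such arguments (see~\cite[Section~3]{CFS}). Splitting a facet into $r$ edges and examining the links of their complements is an idea found in~\cite{Ada} and~\cite{Zheng5}, and Zheng also averages over facets.

What we add is an estimate for a random facet, Lemma~\ref{lem:cycles}. It bounds the number of exceptional vertices \emph{in proportion to the number of missing edges}. A single count then compares $M$ with a join of cycles, with no case analysis of the exceptional vertices.

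\section{Preliminaries}

A finite simplicial complex of dimension $q$ is a \emph{homology manifold} if the link of each nonempty face $\sigma$ has the reduced integral homology of $S^{q-|\sigma|}$. It is a \emph{homology sphere} if this also holds for $\sigma=\emptyset$. Vertex links of a homology manifold are homology spheres. For a complex of dimension $d-1$, define $h_0,\ldots,h_d$ by
\[
\sum_{i=0}^d h_ix^i=\sum_{i=0}^d f_{i-1}x^i(1-x)^{d-i}.
\]
Then $h_i$ is a linear combination of $f_{-1},\ldots,f_{i-1}$, and $f_{i-1}$ is a linear combination of $h_0,\ldots,h_i$, with coefficients depending only on $d$ and $i$. The \emph{Dehn--Sommerville equations}~\cite{Klee} state that $h_i=h_{d-i}$ for every homology $(d-1)$-sphere and $0\leq i\leq d$.

We will work with $1$-skeleta. A \emph{$j$-clique} of a graph $G$ is a set of $j$ pairwise adjacent vertices, and $e_j(G)$ denotes the number of $j$-cliques, so that $e_0(G)=1$. For a clique $\sigma$, let $N(\sigma)$ be the set of its common neighbors and let $\lk(\sigma)=G[N(\sigma)]$. The clique complex of $\lk(\sigma)$ is the link of $\sigma$ in the clique complex of $G$. As in~\cite{AH}, a graph \emph{triangulates a homology manifold} if its clique complex is one, and a \emph{clique function of order $k$} is a function $F=\sum_{j=0}^kc_je_j$ with real coefficients and $c_k>0$. The \emph{join} of disjoint graphs is formed by adding all edges between them, and $J_r(n)$ is the $1$-skeleton of $\mathbf{J}_r(n)$. With $k=\ell+1$, Theorem~\ref{thm:main} takes the following form.

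\begin{thm}[Main theorem, graph formulation]\label{thm:graph}
Let $2\leq k\leq r$ and let $F$ be a clique function of order $k$. If $n$ is large enough, then every $n$-vertex graph $G$ triangulating a homology $(2r-1)$-manifold has $F(G)\leq F(J_r(n))$, with equality exactly when $G\cong J_r(n)$.
\end{thm}

\noindent\textbf{Convention.} From now on $r$, $k$, $F$ and $G=(V,E)$ are as in Theorem~\ref{thm:graph}, and $e_j$ stands for $e_j(G)$. All constants, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $r$ and $F$. We assume that $n$ is large in terms of $r$ and $F$.

\subsection{Properties of flag homology manifolds}

The next lemma contains all that we use about $G$.

\begin{lem}\label{lem:links}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The maximal cliques of $G$, called \emph{facets}, have size $2r$. Each $(2r-1)$-clique has exactly two common neighbors, and the link of each $(2r-2)$-clique is a cycle.
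\item We have $e_j(\lk(v))=O(n^{r-1})$ for all $v\in V$ and all $j$. Moreover, $e_{r+1}=O(e_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The link of a maximal face is $S^{-1}$, so the face has size $2r$. The link of a $(2r-1)$-clique is a discrete set with the homology of $S^0$. The link of a $(2r-2)$-clique is therefore $2$-regular, and it is connected since it has the homology of $S^1$.

(b) The graph $L=\lk(v)$ triangulates a homology $(2r-2)$-sphere. Since $h_i=h_{2r-1-i}$, each $e_j(L)$ is a fixed linear combination of $h_0,\ldots,h_{r-1}$, hence of $e_0(L),\ldots,e_{r-1}(L)$. By~(a), every clique of $L$ with fewer than $r-1$ vertices lies in an $(r-1)$-clique of $L$. Thus $e_j(L)=O(e_{r-1}(L))=O(n^{r-1})$ for all $j$. Summing the case $j=r$ over $v$ gives $(r+1)e_{r+1}=O(re_r)$.
\end{proof}

\subsection{Extremal graph theory}

The average of $|N(\tau)|$ over the $j$-cliques $\tau$ is
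\[
a_j=\frac{(j+1)e_{j+1}}{e_j}\qquad(0\leq j\leq r).
\]
Note that $a_0=n$ and $j!\,e_j=a_0a_1\cdots a_{j-1}$. For $1\leq j\leq r$ put $b_j=(n-a_j)/j$. In a complete $r$-partite graph with equal parts, every $b_j$ would be $n/r$. For a clique $\rho$, let $W(\rho)$ be the set of vertices that lie in none of the sets $N(\rho\setminus v)$, $v\in\rho$.

The following is the inequality of Moon and Moser~\cite{MM,KN} with its usual proof, in which we keep track of the slack.

\begin{lem}\label{lem:MM}
For $2\leq j\leq r$, the average of $|W(\rho)|$ over the $j$-cliques $\rho$ is at most $j(j-1)(b_{j-1}-b_j)$. In particular, $b_1\geq b_2\geq\cdots\geq b_r$.
\end{lem}

\begin{proof}
Any two of the $j$ sets $N(\rho\setminus v)$ intersect exactly in $N(\rho)$, so
\[
|W(\rho)|=n-\sum_{v\in\rho}|N(\rho\setminus v)|+(j-1)|N(\rho)|.
\]
A $(j-1)$-clique $\tau$ arises as $\rho\setminus v$ in $|N(\tau)|$ ways. By the Cauchy--Schwarz inequality, the sum above therefore has average
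\[
\frac1{e_j}\sum_\tau|N(\tau)|^2\geq\frac{e_{j-1}a_{j-1}^2}{e_j}=ja_{j-1}.
\]
So the average of $|W(\rho)|$ is at most $n-ja_{j-1}+(j-1)a_j=j(j-1)(b_{j-1}-b_j)$.
\end{proof}

\subsection{Outline of the proof and organisation of the paper}

Suppose that $F(G)$ is nearly as large as $F(J_r(n))$. In Section~\ref{sec:analysis} we divide $V$ into $r$ almost equal classes with $\mu=O(n)$ edges missing between them, such that each vertex has $o(n)$ neighbors in its own class. A random facet then shows that, apart from $O(\mu/n)$ vertices, each class lies on an induced cycle. Hence $G$ arises from a join of cycles by deleting at least $\mu$ edges and adding only $o(\mu)$. In Section~\ref{sec:proof} we check that such a change lowers $F$, unless nothing is changed at all. Section~\ref{sec:conj} applies the argument to two stability conjectures.

\section{Analysis of almost extremal graphs}\label{sec:analysis}

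\begin{defn}
We call $G$ \emph{almost extremal} if $F(G)\geq F(J_r(n))-n^{k-1}$. Given a partition $V=V_1\sqcup\cdots\sqcup V_r$, an \emph{inner edge} is an edge of $G$ within a class, and a \emph{missing pair} is a pair of non-adjacent vertices from different classes.
\end{defn}

Our first lemma is in the spirit of the stability theorem of Lov\'asz and Simonovits~\cite{LS}.

\begin{lem}\label{lem:partition}
If $G$ is almost extremal, then $e_r=\Omega(n^r)$ and there is a partition $V=V_1\sqcup\cdots\sqcup V_r$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|V_i|=n/r+O(\sqrt n)$ for all $i$,
\item the number $\mu$ of missing pairs is $O(n)$,
\item each vertex lies in $O(n^{1-1/r})$ inner edges.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:links}(b) gives $a_r=O(1)$. Hence $b_j\geq b_r=n/r-O(1)$ by Lemma~\ref{lem:MM}, that is,
\[
a_j\leq\bigl(1+O(1/n)\bigr)(1-j/r)\,n\qquad(0\leq j\leq r-1).
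\]
On the other hand, $F=c_ke_k+O(n^{k-1})$ on all $n$-vertex graphs, and $J_r(n)$ has at least $\binom rk\lfloor n/r\rfloor^k$ cliques of size $k$. Since $G$ is almost extremal,
\[
a_0a_1\cdots a_{k-1}=k!\,e_k\geq\bigl(1-O(1/n)\bigr)\prod_{j=0}^{k-1}(1-j/r)\,n.
\]
As $k\geq2$, the two estimates force $a_1=(1-1/r)n+O(1)$. Thus $b_1$ and $b_r$ are both $n/r+O(1)$, and by monotonicity so is every $b_j$. It follows that
\begin{equation}\label{eq:counts}
e_2=\Bigl(1-\frac1r\Bigr)\frac{n^2}2+O(n)\qquad\text{and}\qquad e_r=\Omega(n^r).
\end{equation}

Let $\rho=\{v_1,\ldots,v_r\}$ be a uniformly random $r$-clique. Place each vertex outside $W(\rho)$ in a class $i$ for which it belongs to $N(\rho\setminus v_i)$, and place the vertices of $W(\rho)$ arbitrarily. The number of inner edges is at most
\[
n|W(\rho)|+\sum_{i=1}^re_2(\lk(\rho\setminus v_i)).
\]
The first term has expectation $O(n)$ by Lemma~\ref{lem:MM}, because $b_{r-1}-b_r=O(1)$. With $\tau$ running over the $(r-1)$-cliques, the second has expectation
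\[
\frac1{e_r}\sum_\tau|N(\tau)|\,e_2(\lk(\tau))\leq\frac n{e_r}\binom{r+1}2e_{r+1}=O(n).
\]

Now let $V_1,\ldots,V_r$ be a partition with as few inner edges as possible, empty classes being allowed. We have just seen that it has $O(n)$ of them. Counting the pairs of vertices in different classes, we get
\[
e_2=\Bigl(1-\frac1r\Bigr)\frac{n^2}2-\frac12\sum_{i=1}^r\Bigl(|V_i|-\frac nr\Bigr)^2-\mu+O(n).
\]
Comparison with~\eqref{eq:counts} yields (a) and~(b).

Suppose that $v$ lies in $\delta$ inner edges. Moving $v$ cannot improve the partition, so $v$ has at least $\delta$ neighbors in every class. There are thus at least $\delta^r$ ways to pick one neighbor of $v$ from each class. At most $\mu n^{r-2}$ of these choices contain a missing pair, and the others are $r$-cliques of $\lk(v)$. By~(b) and Lemma~\ref{lem:links}(b) we get $\delta^r=O(n^{r-1})$, which is~(c).
\end{proof}

We come to the central step.

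\begin{lem}\label{lem:cycles}
In the setting of Lemma~\ref{lem:partition}, there are a set $Y\subseteq V$ with $|Y|=O(\mu/n)$ and vertex-disjoint induced cycles $C_1,\ldots,C_r$ in $G$ such that $V_i\setminus Y\subseteq V(C_i)$ for all $i$.
\end{lem}

\begin{proof}
Every $r$-clique lies in a facet, so there are at least $e_r/\binom{2r}r=\Omega(n^r)$ facets. A given vertex lies in only $O(n^{r-1})$ of them, by Lemma~\ref{lem:links}(b). It therefore belongs to a uniformly random facet $\sigma$ with probability $O(1/n)$. Let $Y$ be the set of vertices that form a missing pair with some vertex of $\sigma$. Each missing pair contributes $O(1/n)$ to the expected size of $Y$, so we can fix $\sigma$ with $|Y|=O(\mu/n)$.

By the definition of $Y$ we have $V_i\setminus Y\subseteq N(\sigma\setminus V_i)$. Since $|Y|=O(1)$, the clique $\sigma\setminus V_i$ has more than two common neighbors. By Lemma~\ref{lem:links}(a) it has at most $2r-2$ vertices. So $\sigma$ has at least two vertices in each of the $r$ classes, and hence exactly two. Consequently $C_i=\lk(\sigma\setminus V_i)$ is an induced cycle containing $V_i\setminus Y$. A vertex common to $C_i$ and $C_j$, where $i\neq j$, would be adjacent to all of $\sigma$, which is impossible for a facet.
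\end{proof}

Finally we compare joins of cycles with one another. This is the balancing computation of~\cite{AH}, written with generating functions.

\begin{lem}\label{lem:balance}
Let $H$ be a join of $r$ cycles with lengths $n_1,\ldots,n_r\geq n/(2r)$ adding up to $n$. Then $F(H)<F(J_r(n))$ unless $H\cong J_r(n)$.
\end{lem}

\begin{proof}
We have $\sum_je_j(H)t^j=\prod_i\bigl(1+n_i(t+t^2)\bigr)$. Suppose that two lengths differ by at least two, say $n_1\geq n_2+2$. Replacing them by $n_1-1$ and $n_2+1$ adds $(n_1-n_2-1)P(t)$ to this polynomial, where
\[
P(t)=(t+t^2)^2\prod_{i=3}^r\bigl(1+n_i(t+t^2)\bigr).
\]
The coefficient of $t^j$ in $P$ is $O(n^{j-2})$, and that of $t^k$ is at least $(n/2r)^{k-2}$ because $2\leq k\leq r$. So the replacement strictly increases $F$. It keeps all lengths at least $n/(2r)$, and finitely many such replacements lead to $J_r(n)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

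In proving Theorem~\ref{thm:graph} we may assume that $G$ is almost extremal, since otherwise $F(G)<F(J_r(n))$. Take $V_i$, $\mu$, $Y$ and $C_i$ from Lemmas~\ref{lem:partition} and~\ref{lem:cycles}. Note that $|V_i|\geq n/(2r)$.

We first choose a cycle $Z_i$ with vertex set $V_i$, not necessarily contained in $G$. If $Y=\emptyset$, then disjointness forces $V(C_i)=V_i$, and we take $Z_i=C_i=G[V_i]$. If $Y\neq\emptyset$, we use that $G[V_i\setminus Y]$ is a subgraph of $C_i$. After the deletion of at most one edge it is a disjoint union of paths, and we extend this union to a cycle $Z_i$ on $V_i$.

Let $H$ be the join of $Z_1,\ldots,Z_r$, and put
\[
\lambda=|E(H)\setminus E(G)|,\qquad\nu=|E(G)\setminus E(H)|.
\]
Every missing pair is an edge of $H$, so $\lambda\geq\mu$. If $Y=\emptyset$ then $\nu=0$. Otherwise all but at most $r$ of the edges counted by $\nu$ are inner edges meeting $Y$. In both cases Lemmas~\ref{lem:partition}(c) and~\ref{lem:cycles} give
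\begin{equation}\label{eq:extra}
\nu=O\bigl(|Y|\,n^{1-1/r}\bigr)=O\bigl(\lambda n^{-1/r}\bigr).
\end{equation}

An edge of $H$ avoids at least $r-2\geq k-2$ classes, so it lies in at least $(n/2r)^{k-2}$ of the $k$-cliques of $H$. Hence at least $\lambda(n/2r)^{k-2}/\binom k2$ of the $k$-cliques of $H$ are absent from $G$. In the other direction, at most $\nu n^{k-2}$ of the $k$-cliques of $G$ are absent from $H$. For $j<k$ we simply use $|e_j(H)-e_j(G)|\leq(\lambda+\nu)n^{j-2}$. Altogether,
\[
F(H)-F(G)\geq c_k\biggl(\frac{\lambda\,(n/2r)^{k-2}}{\binom k2}-\nu n^{k-2}\biggr)-O\bigl((\lambda+\nu)n^{k-3}\bigr).
\]
By~\eqref{eq:extra}, the subtracted terms are $O(\lambda n^{k-2-1/r})$. Together with Lemma~\ref{lem:balance}, this gives a constant $c>0$ such that
\begin{equation}\label{eq:final}
F(G)+c\lambda n^{k-2}\leq F(H)\leq F(J_r(n)).
\end{equation}

In particular $F(G)\leq F(J_r(n))$. If equality holds, then $\lambda=0$, and so $\nu=0$ by~\eqref{eq:extra}. Thus $G=H$, and Lemma~\ref{lem:balance} shows that $G\cong J_r(n)$. The converse is trivial. This proves Theorem~\ref{thm:graph}, and with it Theorem~\ref{thm:main}.\qed

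\section{Conjectures}\label{sec:conj}

Adamaszek and Hladk\'y~\cite[Section~5]{AH} conjectured that a manifold which comes close enough to the bound of Theorem~\ref{thm:main} must be a join of cycles of nearly equal lengths. They had established a sharp form of this in dimension~$3$ in~\cite{AH3}. Inequality~\eqref{eq:final} gives the conjecture in all odd dimensions.

\begin{cor}\label{cor:stability}
For $r$, $\ell$ and $F$ as in Theorem~\ref{thm:main} there are $\varepsilon>0$ and $n_0$ with the following property. Every flag homology $(2r-1)$-manifold $M$ on $n\geq n_0$ vertices with $F(M)\geq F(\mathbf{J}_r(n))-\varepsilon n^\ell$ is a join of $r$ cycles, each of length $n/r+O(\sqrt n)$.
\end{cor}

\begin{proof}
For $\varepsilon\leq1$ the $1$-skeleton $G$ of $M$ is almost extremal, so Section~\ref{sec:proof} applies with constants independent of $\varepsilon$. By~\eqref{eq:final} we have $\mu\leq\lambda\leq\varepsilon n/c$, and hence $|Y|=O(\varepsilon)$. For small $\varepsilon$ this means that $Y=\emptyset$ and $G\subseteq H$.

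A facet of $H$ consists of one edge from each $Z_i$. Take a facet of $G$ and replace its edge in $Z_i$ by a neighboring edge of $Z_i$. The result is again a facet of $G$, because the $2r-1$ retained vertices have two common neighbors in $G$ and only two in $H$. Such moves reach all facets of $H$, so $G=H$. The lengths are given by Lemma~\ref{lem:partition}(a).
\end{proof}

The order $n^\ell$ cannot be improved. Subdividing an edge between two of the cycles of $\mathbf{J}_r(n-1)$ produces a flag sphere on which $F$ equals $F(\mathbf{J}_r(n))-O(n^\ell)$ (compare~\cite{AH3}). It is not a join of cycles, since the non-neighbors of the new vertex do not induce a path.

Zheng~\cite{Zheng5} conjectured that $M$ is a join of $r$ cycles whenever $f_{2r-1}(M)>f_{2r-1}(\mathbf{J}_r(n))-bn^{r-1}$, for a suitable $b=b(r)>0$, and proved this for $r=2,3$. On homology $(2r-1)$-manifolds, $f_{2r-1}$ agrees with a face function in dimension $r-1$~\cite[Section~2]{AH}. Corollary~\ref{cor:stability} therefore confirms this conjecture for every $r$ once $n$ is large.

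For the face numbers and the $\gamma$-vector of flag spheres, the bound of Theorem~\ref{thm:main} is expected to hold for all $n\geq4r$~\cite{NP,LN}. Our argument, like that of~\cite{AH}, needs $n$ to be large and does not settle this question.

\end{document}
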